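\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Diag}{\mathcal{Y}}
\newcommand{\VDiag}{\bQ\Diag}
\numberwithin{equation}{section}

\begin{document}

\title[Translations and the product of Schur polynomials]
{Translations of variables and the product of Schur polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{05E05}
\keywords{Schur functions, Littlewood-Richardson coefficients, Young diagrams, Leibniz rule}

\begin{abstract}
G.\,Nenashev proved that the Littlewood-Richardson product is the only graded product of Young diagrams for which two box-removing operators $\xi$ and $\nabla$ obey the Leibniz rule. We give a short proof of this theorem from the definition of a Schur polynomial as a ratio of determinants.

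In $N$ variables, the operator $\nabla+N\xi$ is known to be the derivative in the direction $(1,\ldots,1)$, and this gives existence. We observe that it also gives uniqueness, because every line in that direction meets the hyperplane $x_N=0$. The proof needs no Schubert polynomials, no ordering of diagrams, and no lemma about the common kernel of $\xi$ and $\nabla$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Schur polynomials go back to A.\,L.\,Cauchy and C.\,G.\,J.\,Jacobi, who studied them as ratios of alternating polynomials. Their structure constants, the Littlewood-Richardson coefficients, describe tensor products of representations of general linear groups and intersections of Schubert varieties in Grassmannians, see the books~\cite{Ful,Mac}. In 2020 G.\,Nenashev~\cite{Nen} found that these numbers are characterized by two Leibniz rules. The purpose of this note is to give a simpler proof of his theorem.

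\subsection{Operators on Young diagrams}
We keep the notation of~\cite{Nen}. The rational vector space $\VDiag$ has the set $\Diag$ of Young diagrams as a basis, and it is graded by the number of boxes: $\VDiag=\bigoplus_{n\geq0}\VDiag_n$. The empty diagram is written as $1$, so that $\VDiag_0=\bQ$. A box $b$ in row $i$ and column $j$ has content $c(b)=j-i$. Two linear operators of degree $-1$ are defined by
\[
\xi\lambda=\sum_{b}(\lambda-b)
\qquad\text{and}\qquad
\nabla\lambda=\sum_{b}c(b)\,(\lambda-b),
\]
where $b$ runs over the removable boxes of $\lambda$, i.e., those for which $\lambda-b\in\Diag$.

\begin{example}
The diagram $(2,1)$ has two removable boxes, with contents $1$ and $-1$. Hence $\xi(2,1)=(1,1)+(2)$ and $\nabla(2,1)=(1,1)-(2)$.
\end{example}

A \emph{multiplication map} is a bilinear map $f:\VDiag\times\VDiag\to\VDiag$ such that
\begin{itemize}
\item $f(\VDiag_m,\VDiag_n)\subset\VDiag_{m+n}$ and $f(1,1)=1$;
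\item $\xi f(X,Y)=f(\xi X,Y)+f(X,\xi Y)$ for all $X,Y\in\VDiag$;
\item $\nabla f(X,Y)=f(\nabla X,Y)+f(X,\nabla Y)$ for all $X,Y\in\VDiag$.
\end{itemize}
Over $\bQ$, bilinearity is the same as distributivity. Neither commutativity nor associativity is assumed.

\begin{theorem}[{\cite[Theorem 1]{Nen}}]\label{thm:main}
Exactly one multiplication map exists. It is the commutative and associative product
\[
\lambda*\mu=\sum_{\nu}c_{\lambda,\mu}^{\nu}\,\nu,
\]
whose structure constants $c_{\lambda,\mu}^{\nu}$ are the Littlewood-Richardson coefficients.
\end{theorem}

\subsection{Earlier work}
The operators $D_N:=\nabla+N\xi$ belong to the family of Kerov's operators, see A.\,Okounkov~\cite{Oko}.

The proof of Theorem~\ref{thm:main} in~\cite{Nen} has two unrelated halves. For existence, the Leibniz rules are first established for back stable Schubert polynomials and then restricted to Grassmannian permutations. This uses the reduced word formula for Schubert polynomials and the derivative formula of Z.\,Hamaker, O.\,Pechenik, D.\,E.\,Speyer, and A.\,Weigandt~\cite{HPSW}. For uniqueness, an elimination algorithm in lexicographic order recovers a non-negative combination of diagrams from its images under $\xi$ and $\nabla$. This yields the ``key lemma'' $\ker\xi\cap\ker\nabla=\bQ$, from which uniqueness is deduced.

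Our proof derives both halves from one identity, Lemma~\ref{lem:der} below. The identity is not new. It is the linear term of the binomial formula for Schur polynomials, which goes back to A.\,Lascoux, see~\cite[I.3, Example 10]{Mac} and~\cite[Lemma 2.6]{MT}. It appears in the work of B.\,Elias and Y.\,Qi~\cite[\S6.1]{EQ} and of L.\,Bedratyuk~\cite{Bed} on actions of $\mathfrak{sl}_2$. D.\,Grinberg, N.\,Korniichuk, K.\,Molokanov, and S.\,Khomych~\cite{GKMK}, who credit it to A.\,Weigandt, extended it to skew shapes. We include the standard proof. Existence is a routine consequence, and the step from $\nabla+N\xi$ to the separate operators has a counterpart in~\cite[\S3.1]{Nen}.

Our contribution is the proof of uniqueness, which we have not seen elsewhere. Substituting the known identity into~\cite{Nen} shortens the first half but leaves the algorithm and the key lemma in place. We show that the same identity makes both unnecessary. They are replaced by the following fact: a polynomial that is constant along the direction $(1,\ldots,1)$ and vanishes for $x_N=0$ is zero.

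\subsection*{The structure of the paper}
Section~\S\ref{sec:schur} recalls Schur polynomials and computes their derivative. Theorem~\ref{thm:main} is proved in~\S\ref{sec:proof}. In~\S\ref{sec:remarks}, which the proof does not use, we recover the key lemma and express Schur polynomials through $\xi$ and $\nabla$.

\section{Schur polynomials}\label{sec:schur}

For a vector $\alpha=(\alpha_1,\ldots,\alpha_N)$ of non-negative integers, put
\[
a_\alpha=\det\big[x_j^{\alpha_i}\big]_{i,j=1}^N=\sum_{\sigma\in S_N}\operatorname{sgn}(\sigma)\,x_{\sigma(1)}^{\alpha_1}\cdots x_{\sigma(N)}^{\alpha_N},
\]
and let $\delta=(N-1,\ldots,1,0)$. The Schur polynomial $s_\lambda(x_1,\ldots,x_N)$ is $a_{\lambda+\delta}/a_\delta$ if $\lambda$ has at most $N$ rows, and it is $0$ otherwise. For $N\geq0$ we consider the linear map
\[
\pi_N:\VDiag\to\bQ[x_1,\ldots,x_N],\qquad \lambda\mapsto s_\lambda(x_1,\ldots,x_N).
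\]
In particular, $\pi_0X$ is the coefficient of the empty diagram in $X$. We need only three basic facts, see~\cite[I.3 and I.5]{Mac}.
\begin{itemize}
\item[(S1)] For $N\geq1$, setting $x_N=0$ in $\pi_NX$ gives $\pi_{N-1}X$.
\item[(S2)] The non-zero Schur polynomials in $N$ variables are linearly independent. Thus $\pi_NX=0$ implies $X=0$, provided no diagram in $X$ has more than $N$ rows.
\item[(S3)] The product $*$ is graded, and $\pi_N(X*Y)=\pi_NX\cdot\pi_NY$ for all $N$. This is the definition of the numbers $c_{\lambda,\mu}^\nu$.
\end{itemize}

Write $\partial=\frac{\partial}{\partial x_1}+\cdots+\frac{\partial}{\partial x_N}$, and recall that $D_N=\nabla+N\xi$.

\begin{lemma}[cf.~\cite{EQ,GKMK,Mac}]\label{lem:der}
For $N\geq1$ and $X\in\VDiag$, we have $\partial(\pi_NX)=\pi_N(D_NX)$.
\end{lemma}

\begin{proof}
By linearity we must check, for a diagram $\lambda$, that
\begin{equation}\label{eq:der}
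\partial s_\lambda=\sum_b\big(N+c(b)\big)\,s_{\lambda-b}.
\end{equation}
If $\lambda$ has more than $N$ rows, both sides vanish. Indeed, $s_{\lambda-b}\neq0$ is then possible only for the box $b$ in row $N+1$ and column $1$, whose content is $-N$.

Otherwise let $\alpha=\lambda+\delta$, so that $\alpha_i=N+\lambda_i-i$. Differentiating each monomial gives
\[
\partial a_\alpha=\sum_{i:\ \alpha_i>0}\alpha_i\,a_{\alpha-e_i},
\]
where $e_i$ is the $i$-th unit vector. If row $i$ ends in a removable box $b$, the $i$-th term is $(N+c(b))\,a_{(\lambda-b)+\delta}$. Any other row contributes nothing: either $i<N$ and $\alpha_i-1=\alpha_{i+1}$, so the determinant has two equal rows, or $i=N$ and $\alpha_N=0$. For the empty diagram this says that $\partial a_\delta=0$. Dividing by $a_\delta$ therefore gives~\eqref{eq:der}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Existence}
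By (S2) and (S3), the product $*$ is graded, commutative and associative, and $1*1=1$. Fix $X,Y\in\VDiag$. By Lemma~\ref{lem:der} and (S3), the map $\pi_N$ sends the two sides of
\[
D_N(X*Y)=(D_NX)*Y+X*(D_NY)
\]
to the two sides of the ordinary product rule for $\partial(\pi_NX\cdot\pi_NY)$. By (S2), the displayed equality holds for all large $N$. Since $\xi=D_{N+1}-D_N$ and $\nabla=D_N-N\xi$, it also holds with $\xi$ or $\nabla$ in place of $D_N$. So $*$ is a multiplication map.

\subsection{Uniqueness}
Let $f$ be any multiplication map, and put
\[
P_N(X,Y)=\pi_Nf(X,Y)-\pi_NX\cdot\pi_NY\ \in\ \bQ[x_1,\ldots,x_N].
\]
We show that $P_N(X,Y)=0$ for $X\in\VDiag_m$ and $Y\in\VDiag_n$, by induction on $N+m+n$. For $N=0$ this follows from the grading and from $f(1,1)=1$.

Let $N\geq1$ and $P=P_N(X,Y)$. Property (S1) gives the first line below. Lemma~\ref{lem:der} and the Leibniz rules for $f$ give the second:
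\begin{align*}
P\big|_{x_N=0}&=P_{N-1}(X,Y),\\
\partial P&=P_N(D_NX,Y)+P_N(X,D_NY).
\end{align*}
Both right-hand sides vanish by induction, since $D_N$ lowers the degree and kills constants. As $\partial P=0$, the polynomial $P$ does not change when the same number is subtracted from all variables. Hence
\[
P(x_1,\ldots,x_N)=P(x_1-x_N,\ldots,x_{N-1}-x_N,0)=0.
\]
This completes the induction. Taking $N$ large, we get $f(X,Y)=X*Y$ from (S2) and (S3). Theorem~\ref{thm:main} is proved.\qed

\begin{remark}
In~\cite{Nen} the last axiom is printed with $\nabla f(Y,X)$ on the left, apparently a misprint. The proof covers this reading too. The product $*$ satisfies it by commutativity. In the induction, the terms $P_N(\nabla X,Y)+P_N(X,\nabla Y)$ of $\partial P$ become $P_N(\nabla Y,X)+P_N(Y,\nabla X)$, which vanish for the same reason.
\end{remark}

\begin{remark}
The grading of $f$ was used only for $N=0$. So the theorem remains true if the first axiom is weakened to $\pi_0f(X,Y)=\pi_0X\cdot\pi_0Y$.
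\end{remark}

\section{Some remarks about the common kernel}\label{sec:remarks}

Translating the variables until the last one is zero, and repeating, gives a closed formula. The exponentials below are finite sums on every element of $\VDiag$.

\begin{proposition}\label{prop:exp}
For $N\geq1$, $X\in\VDiag$ and $x_1,\ldots,x_N\in\bQ$, we have
\[
(\pi_NX)(x_1,\ldots,x_N)=\pi_0\Big(e^{(x_1-x_2)D_1}\cdots e^{(x_{N-1}-x_N)D_{N-1}}\,e^{x_ND_N}X\Big).
\]
\end{proposition}

\begin{proof}
Taylor's formula and Lemma~\ref{lem:der} give
\[
(\pi_NX)(y_1+t,\ldots,y_N+t)=\big(\pi_Ne^{tD_N}X\big)(y_1,\ldots,y_N).
\]
Take $t=x_N$ and $y_i=x_i-x_N$. Then $y_N=0$, so by (S1) the right-hand side equals $(\pi_{N-1}e^{x_ND_N}X)(y_1,\ldots,y_{N-1})$. Since $y_i-y_{i+1}=x_i-x_{i+1}$ and $y_{N-1}=x_{N-1}-x_N$, induction on $N$ finishes the proof.
\end{proof}

Single exponentials of this kind, viewed as ring homomorphisms, were studied by C.\,Gaetz, R.\,Goldin, and A.\,Knutson~\cite{GGK}, and powers of the derivative are used in~\cite{HPSW} to evaluate Schubert polynomials at $(1,\ldots,1)$.

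The applications of $\xi$ and $\nabla$ in~\cite{Nen}, to determinantal identities and to the product of a Schur and a Schubert polynomial, rely on the key lemma. It now follows at once.

\begin{corollary}[{\cite[Lemma 1]{Nen}}]
The common kernel of $\xi$ and $\nabla$ is $\VDiag_0=\bQ$.
\end{corollary}

\begin{proof}
Both operators kill constants. Conversely, if $\xi X=\nabla X=0$, then every exponential in Proposition~\ref{prop:exp} fixes $X$. Thus $\pi_NX$ is the constant $\pi_0X$ for all $N$, and $X=\pi_0X$ by (S2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bed} L.\,Bedratyuk, \emph{The $\mathfrak{sl}_2$-actions on the symmetric polynomials and on Young diagrams}, preprint, 2024.

\bibitem{EQ} B.\,Elias and Y.\,Qi, \emph{Actions of $\mathfrak{sl}_2$ on algebras appearing in categorification}, arXiv:2103.00048.

\bibitem{Ful} W.\,Fulton, \emph{Young tableaux}, Cambridge University Press, 1997.

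\bibitem{GGK} C.\,Gaetz, R.\,Goldin, and A.\,Knutson, \emph{The commutant of divided difference operators, Klyachko's genus, and the comaj statistic}, FPSAC 2024.

\bibitem{GKMK} D.\,Grinberg, N.\,Korniichuk, K.\,Molokanov, and S.\,Khomych, \emph{The diagonal derivative of a skew Schur polynomial}, arXiv:2402.14217.

\bibitem{HPSW} Z.\,Hamaker, O.\,Pechenik, D.\,E.\,Speyer, and A.\,Weigandt, \emph{Derivatives of Schubert polynomials and proof of a determinant conjecture of Stanley}, Algebraic Combinatorics 3 (2020), no.~2, 301--307.

\bibitem{Mac} I.\,G.\,Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{MT} V.\,Mishnyakov and N.\,Tselousov, \emph{Bases for shift invariant symmetric polynomials}, arXiv:2611.37150.

\bibitem{Nen} G.\,Nenashev, \emph{Differential operators on Schur and Schubert polynomials}, arXiv:2005.08329.

\bibitem{Oko} A.\,Okounkov, \emph{$SL(2)$ and $z$-measures}, arXiv:math/0002135.

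\end{thebibliography}

\end{document}
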